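\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=27mm]{geometry}
\usepackage{amssymb,mathtools,microtype}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathcal Z}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\one}{\mathbf 1}
\title[A physical-space proof of almost global existence]{A physical-space proof of almost global existence for quadratic Schr\"odinger equations in two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q55, 35B40}
\keywords{Quadratic Schr\"odinger equation, almost global existence, normal form, explicit kernel}

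\begin{document}

\begin{abstract}
We give a short proof of a theorem of X.~Liu: solutions of
$(i\partial_t+\Delta)u=\lambda_1u^2+\lambda_2\overline u^{\,2}$ on $\R^2$
whose data have size $\varepsilon$ in a weighted $H^2$ space exist, and decay
like $t^{-1}$, up to time $\exp(c/\varepsilon)$. We write the equation for the
free profile in physical space, where its kernel is an explicit complex
Gaussian. If both inputs are much closer to the origin than the output, we
integrate this kernel once in time. All other interactions are bounded by
H\"older's inequality and the dispersive estimate. The proof uses no frequency
decomposition, no bilinear multiplier theorem, and no integration by parts in
frequency.
\end{abstract}

\maketitle

\section{Introduction and main result}\label{sec:intro}

This paper concerns small solutions of the quadratic nonlinear Schr\"odinger
equation
\begin{equation}\label{eq:pde}
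\begin{cases}
(i\partial_t+\Delta)u=\lambda_1u^2+\lambda_2\overline u^{\,2},
&t\ge1,\ x\in\R^2,\\
u(1)=u_1,
\end{cases}
\end{equation}
with complex coefficients $\lambda_1,\lambda_2$. Throughout,
$f(t)=e^{-it\Delta}u(t)$ is the free profile of the solution.

A free wave in the plane decays like $t^{-1}$, so a quadratic nonlinearity acts
as a potential that just fails to be integrable in time. The general small-data
theory of Strauss \cite{Strauss} does not reach this power, and the outcome
depends on the form of the nonlinearity. For the gauge-invariant term $|u|u$,
linear scattering fails \cite{Barab} and small solutions acquire a logarithmic
phase correction \cite{HN}.

For $u^2$ and $\overline u^{\,2}$, solutions with prescribed behavior at
infinity were constructed in \cite{MTT,ST}. For the Cauchy problem,
Germain--Masmoudi--Shatah \cite{GMS2D} used their space--time resonance method
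\cite{GMS3D} to obtain global solutions when the nonlinearity behaves like a
derivative at low frequencies. With the same method, Murphy--Pusateri \cite{MP}
proved almost global existence for cubic equations without derivatives in one
dimension, and Liu \cite{Liu} recently did so for \eqref{eq:pde}. An earlier
preprint of Bae \cite{Bae} announces an exponential lifespan for
two-dimensional quadratic equations by a vector field method; we have not
examined its hypotheses or its proof, and we do not use it.

Our purpose is to prove Liu's theorem, in full, by an elementary argument.

\subsection{Main result}

The data belong to the space $\Sigma^2$ defined by the norm
$\norm g_{\Sigma^2}=\norm g_{H^2}+\norm{|x|^2g}_2$. As in \cite{Liu}, the
profile is measured in the space $\Z$ with norm
\[
\norm g_{\Z}=\sum_{j\ge0}2^j\norm{\rho_jg}_2,
\]
where $\{\rho_j\}$ is the dyadic partition of unity in $x$ recalled in
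Subsection~\ref{subsec:Z}.

\begin{theorem}[{Liu \cite[Theorem 1.1]{Liu}}]\label{thm:main}
Given $\lambda_1,\lambda_2\in\mathbb C$, there are $c,C,\varepsilon_0>0$ with
the following property. Let $u_1\in\Sigma^2$ with
$0<\varepsilon:=\norm{u_1}_{\Sigma^2}\le\varepsilon_0$, and put
$T_\varepsilon=\exp(c/\varepsilon)$. Then \eqref{eq:pde} has exactly one
solution in $C([1,T_\varepsilon];\Sigma^2)\cap C^1([1,T_\varepsilon];L^2)$, and
\begin{equation}\label{eq:main}
\norm{u(t)}_{H^2}+\norm{f(t)}_{\Z}+t\norm{u(t)}_\infty
+\norm{\widehat f(t)}_\infty\le C\varepsilon,
\qquad 1\le t\le T_\varepsilon.
\end{equation}
\end{theorem}

\begin{remark}\label{rem:gauge}
Liu also shows that one may add $\lambda_3|u|u$, $\lambda_3\in\mathbb C$, to the
nonlinearity. We recover this extension in Appendix~\ref{app:gauge}.
\end{remark}

The proof in \cite{Liu} divides frequency space into a low-frequency region, a
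time-nonresonant region, and a space-nonresonant region, and divides the last
of these again into moderate and high frequencies. Each of the four pieces
needs its own localized second-moment estimate. The tools include
time-dependent cutoffs, dyadic symbol bounds, the Coifman--Meyer theorem, and
repeated integration by parts in frequency. We replace this analysis, which
occupies Sections 3, 5 and 6 of \cite{Liu}, by an explicit formula
(Lemma~\ref{lem:kernel}) and one bilinear estimate (Lemma~\ref{lem:normal}),
which is proved by summing a geometric series.

\subsection{Outline of the proof and key estimates}

The profile satisfies an equation whose right-hand side is built from two
bilinear operators $Q_t^\pm$. The dispersive estimate gives
\[
\norm{Q_t^\pm(g,h)}_2\lesssim t^{-1}\norm g_1\norm h_2 .
\]
To bound $f$ on the annulus $|x|\approx2^j$, we cut the inputs at the disc
$D_j$ of radius $2^{j-5}$. If one input lies outside $D_j$, we place it in
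$L^2$. This is enough, because
$\sum_j2^j\norm f_{L^2(D_j^c)}\lesssim\norm f_{\Z}$.

If both inputs lie in $D_j$, we use the formula
\[
Q_t^\pm(g,h)(x)=\frac{\pm\kappa_\pm}{8\pi^2t^2}\iint
e^{-i\kappa_\pm\Psi_\pm(x,y,z)/t}g(y)h(z)\,dy\,dz,
\]
where $\kappa_\pm>0$ and $\Psi_\pm$ is a quadratic form with
$\Psi_\pm(x,0,0)=|x|^2$. The kernel is a constant multiple of the time
derivative of $e^{-i\kappa_\pm\Psi_\pm/t}/\Psi_\pm$. In the region at hand
$\Psi_\pm\approx4^j$, and expanding $1/\Psi_\pm$ around $|x|^{-2}$ shows that
division by $\Psi_\pm$ gains a factor $4^{-j}$ in the operator bound above. The
formula also gives $\norm{\partial_tf}_\infty\lesssim t^{-2}\norm f_1^2$, which
controls the cubic remainder. Each annulus with $2^j\le t$ then obeys the same
bound, and the larger annuli form a geometric series. For
$X_T=\sup_{1\le t\le T}\norm{f(t)}_{\Z}$ we obtain
\[
X_T\lesssim\varepsilon+(1+\log T)X_T^2+(1+\log T)^2X_T^3,
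\]
and the theorem follows by continuity.

The norm $\Z$, the form of this last inequality, and the concluding bootstrap
come from \cite{Liu}, which follows the strategy of \cite{MP}. Liu also uses the
positions of the inputs, in his treatment of high frequencies. Integration by
parts in time is Shatah's normal-form method \cite{Shatah}. The kernel formula
is a Gaussian computation of the kind that underlies the factorization
technique of Hayashi--Naumkin \cite{HN}, and $1/t$ is the usual pseudo-conformal
time. The splitting of the inputs is the low--high splitting of
paradifferential calculus \cite{Bony}, applied to $\widehat f$, and expanding a
multiplier into products is a classical device \cite{CM}. Our contribution is to
perform the normal form on the physical-space kernel, separately for each
output annulus. No result of the works cited is assumed below.

\subsection{Organization of the paper}

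After the preliminaries in Section~\ref{sec:tools}, we compute the kernel and
derive the normal-form identity in Section~\ref{sec:normal}.
Section~\ref{sec:apriori} reduces Theorem~\ref{thm:main} to
Lemma~\ref{lem:normal}, whose proof is Section~\ref{sec:bound}.
Appendix~\ref{app:gauge} deals with Remark~\ref{rem:gauge}.

\section{Notation and useful lemmas}\label{sec:tools}

\subsection{Notation and the free group}

We write $\norm\cdot_p$ for the norm of $L^p(\R^2)$ and $\one_D$ for the
indicator function of $D$. Implicit constants in $\lesssim$ may depend on the
coefficients of the equation, but not on $t$, $j$, or the functions involved.
The Fourier transform is unitary. For $t\ne0$ and $g\in L^1\cap L^2$,
\begin{equation}\label{eq:free}
e^{it\Delta}g=K_t*g,\qquad K_t(x)=\frac{e^{i|x|^2/(4t)}}{4\pi it},
\end{equation}
and
\begin{equation}\label{eq:disp}
|t|\,\norm{e^{it\Delta}g}_\infty+\norm{\widehat g}_\infty\lesssim\norm g_1 .
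\end{equation}
In the local theory and the appendix we also use the embedding
$H^2\subset L^\infty$ and the Gagliardo--Nirenberg inequality
\begin{equation}\label{eq:GN}
\norm{\nabla g}_4^2\lesssim\norm g_\infty\norm{\Delta g}_2,\qquad g\in H^2 .
\end{equation}

\subsection{The profile space}\label{subsec:Z}

Let $\rho$ be smooth, radial and nonincreasing, with $\rho=1$ for $|x|\le1$ and
$\rho=0$ for $|x|\ge2$. Put $\rho_0=\rho$ and
$\rho_j(x)=\rho(2^{-j}x)-\rho(2^{1-j}x)$ for $j\ge1$. These functions are
nonnegative and sum to $1$. On $\supp\rho_j$ we have $|x|\le2^{j+1}$, and also
$|x|\ge2^{j-1}$ if $j\ge1$. Define
\[
D_0=\varnothing,\qquad D_j=\{x\in\R^2:|x|\le2^{j-5}\}\quad(j\ge1).
\]

\begin{lemma}[Embeddings and tails]\label{lem:Z}
We have
\[
\norm g_1+\norm g_2+\sum_{j\ge0}2^j\norm g_{L^2(D_j^c)}
\lesssim\norm g_{\Z}\lesssim\norm g_{\Sigma^2}.
\]
\end{lemma}

\begin{proof}
Write $g=\sum_k\rho_kg$. By Cauchy--Schwarz,
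$\norm{\rho_kg}_1\lesssim2^k\norm{\rho_kg}_2$. Since $\rho_k$ vanishes on
$D_j^c$ for $j\ge k+6$, we also have
$\sum_j2^j\norm{\rho_kg}_{L^2(D_j^c)}\le2^{k+6}\norm{\rho_kg}_2$. Summing in $k$
gives the first inequality. The second follows from
$2^k\norm{\rho_kg}_2\le2^{2-k}\norm{|x|^2g}_2$ for $k\ge1$.
\end{proof}

\section{Normal forms in physical space}\label{sec:normal}

\subsection{The profile equation and its kernel}

Let $\alpha=\pm1$, and write $(f_+,\lambda_+)=(f,\lambda_1)$ and
$(f_-,\lambda_-)=(\overline f,\lambda_2)$. Since
$\overline u=e^{-it\Delta}\overline f$, equation \eqref{eq:pde} becomes
\begin{equation}\label{eq:profile}
\partial_tf=-i\sum_{\alpha=\pm1}\lambda_\alpha Q_t^\alpha(f_\alpha,f_\alpha),
\qquad
Q_t^\alpha(g,h)=e^{-it\Delta}\big(e^{i\alpha t\Delta}g\cdot e^{i\alpha t\Delta}h\big).
\end{equation}
Set $\kappa_\alpha=1/(4-2\alpha)$ and
\begin{equation}\label{eq:Psi}
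\begin{aligned}
\Psi_\alpha(x,y,z)
&=\Big|x-\frac{y+z}2\Big|^2+\frac{1-2\alpha}4\,|y-z|^2\\
&=|x|^2-x\cdot y-x\cdot z+\alpha\,y\cdot z+\frac{1-\alpha}2\big(|y|^2+|z|^2\big).
\end{aligned}
\end{equation}

\begin{lemma}[The kernel]\label{lem:kernel}
For $t\ge1$ and $g,h\in L^1\cap L^2$,
\begin{equation}\label{eq:kernel}
Q_t^\alpha(g,h)(x)=\frac{\alpha\kappa_\alpha}{8\pi^2t^2}
\iint e^{-i\kappa_\alpha\Psi_\alpha(x,y,z)/t}\,g(y)h(z)\,dy\,dz .
\end{equation}
Moreover,
\begin{equation}\label{eq:Q}
\norm{Q_t^\alpha(g,h)}_2\lesssim t^{-1}\norm g_1\norm h_2,
\qquad
\norm{Q_t^\alpha(g,h)}_\infty\lesssim t^{-2}\norm g_1\norm h_1 .
\end{equation}
\end{lemma}

\begin{proof}
The change of variables $m=(y+z)/2$, $w=y-z$ preserves measure. The
parallelogram law $|x-y|^2+|x-z|^2=2|x-m|^2+\frac12|w|^2$ gives
\[
K_{\alpha t}(x-y)K_{\alpha t}(x-z)=K_{\alpha t/2}(x-m)K_{2\alpha t}(w).
\]
Hence, by \eqref{eq:free} and Fubini's theorem,
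\[
e^{i\alpha t\Delta}g\cdot e^{i\alpha t\Delta}h=K_{\alpha t/2}*G,
\qquad
G(m)=\int K_{2\alpha t}(w)\,g\Big(m+\frac w2\Big)h\Big(m-\frac w2\Big)\,dw .
\]
Since $|G(m)|\lesssim(|g|*|h|)(2m)$, Young's inequality shows that
$G\in L^1\cap L^2$. Thus \eqref{eq:free} applies to $G$, and
$Q_t^\alpha(g,h)=e^{i(\alpha/2-1)t\Delta}G=K_{(\alpha/2-1)t}*G$. This is
\eqref{eq:kernel}, because
\begin{align*}
K_{(\alpha/2-1)t}(x-m)K_{2\alpha t}(w)
&=\frac1{16\pi^2(2\alpha-1)t^2}
\exp\bigg[-\frac it\bigg(\frac{|x-m|^2}{4-2\alpha}-\frac{\alpha|w|^2}8\bigg)\bigg]\\
&=\frac{\alpha\kappa_\alpha}{8\pi^2t^2}\,e^{-i\kappa_\alpha\Psi_\alpha/t}.
\end{align*}
The second bound in \eqref{eq:Q} is now immediate. The first follows from
$\norm{Q_t^\alpha(g,h)}_2\le\norm{e^{i\alpha t\Delta}g}_\infty\norm h_2$ and
\eqref{eq:disp}.
\end{proof}

\subsection{The normal-form identity}

If $x\in\supp\rho_j$ and $y,z\in D_j$, then $|y|,|z|\le|x|/16$, so
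\eqref{eq:Psi} gives
\begin{equation}\label{eq:gap}
\Psi_\alpha(x,y,z)\ge\tfrac12|x|^2\ge\tfrac18\,4^j .
\end{equation}
For $g,h\in L^2$ we may therefore define the symmetric bilinear operator
\begin{equation}\label{eq:B}
B_{j,t}^\alpha(g,h)(x)=\frac{\alpha\rho_j(x)}{8\pi^2i}\iint_{D_j\times D_j}
\frac{e^{-i\kappa_\alpha\Psi_\alpha(x,y,z)/t}}{\Psi_\alpha(x,y,z)}\,
g(y)h(z)\,dy\,dz .
\end{equation}
In particular $B_{0,t}^\alpha=0$. The time derivative of the kernel in
\eqref{eq:B} is the kernel in \eqref{eq:kernel} multiplied by
$\rho_j(x)\one_{D_j}(y)\one_{D_j}(z)$.

Let $f\in C([1,T];\Sigma^2)\cap C^1([1,T];L^2)$ solve \eqref{eq:profile}. Since
$x,y,z$ range over bounded sets in \eqref{eq:B}, we can differentiate under the
integral sign and obtain, in $L^2$,
\[
\partial_t\big[B_{j,t}^\alpha(f_\alpha,f_\alpha)\big]
=\rho_jQ_t^\alpha(\one_{D_j}f_\alpha,\one_{D_j}f_\alpha)
+2B_{j,t}^\alpha(f_\alpha,\partial_tf_\alpha).
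\]
As $Q_t^\alpha$ is symmetric and bilinear, the remaining interactions are
\begin{equation}\label{eq:R}
R_j^\alpha:=Q_t^\alpha(f_\alpha,f_\alpha)
-Q_t^\alpha(\one_{D_j}f_\alpha,\one_{D_j}f_\alpha)
=Q_t^\alpha\big(f_\alpha+\one_{D_j}f_\alpha,\ \one_{D_j^c}f_\alpha\big).
\end{equation}
Multiplying \eqref{eq:profile} by $\rho_j$, we conclude that for every $j\ge0$,
\begin{equation}\label{eq:NF}
\partial_t\Big[\rho_jf+i\sum_{\alpha=\pm1}\lambda_\alpha
B_{j,t}^\alpha(f_\alpha,f_\alpha)\Big]
=i\sum_{\alpha=\pm1}\lambda_\alpha
\Big[2B_{j,t}^\alpha(f_\alpha,\partial_tf_\alpha)-\rho_jR_j^\alpha\Big].
\end{equation}

\section{A priori estimates and proof of the main theorem}\label{sec:apriori}

\subsection{The analytic lemmas}

The following estimate, proved in Section~\ref{sec:bound}, handles both
occurrences of $B_{j,t}^\alpha$ in \eqref{eq:NF}.

\begin{lemma}[Normal-form estimate]\label{lem:normal}
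For $t\ge1$, $\alpha=\pm1$, $g\in L^1\cap L^2$ and $h\in L^2$,
\[
\sum_{j\ge0}2^j\norm{B_{j,t}^\alpha(g,h)}_2
\lesssim(1+\log t)\,\norm g_1
\Big(\norm h_2+\min\big\{\norm h_1,\ t\norm h_\infty\big\}\Big).
\]
\end{lemma}

We also need the standard local theory, whose proof we include.

\begin{lemma}[Local theory]\label{lem:local}
For $u_1\in\Sigma^2$, problem \eqref{eq:pde} has a maximal solution
$u\in C([1,T_{\max});\Sigma^2)\cap C^1([1,T_{\max});L^2)$, unique in this class
on each interval $[1,T]$. Its profile has the same regularity,
$\norm{f(1)}_{\Sigma^2}\lesssim\norm{u_1}_{\Sigma^2}$, and
\begin{equation}\label{eq:energy}
\norm{u(t)}_{H^2}\le\norm{u_1}_{H^2}\exp\Big(C\int_1^t\norm{u(s)}_\infty\,ds\Big).
\end{equation}
If $T_{\max}<\infty$, then $\int_1^{T_{\max}}\norm{u(s)}_\infty\,ds=\infty$.
\end{lemma}

\begin{proof}
For a Schwartz function $g$, integration by parts gives
\[
\norm{|x|\nabla g}_2^2=2\norm g_2^2-\operatorname{Re}\int|x|^2\overline g\,\Delta g\,dx
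\lesssim\norm g_{\Sigma^2}^2 .
\]
Expanding $\Delta_\xi(e^{-it|\xi|^2}\widehat g)$, we deduce
$\norm{e^{it\Delta}g}_{\Sigma^2}\lesssim(1+t^2)\norm g_{\Sigma^2}$. By density,
$e^{it\Delta}$ is a strongly continuous group on $\Sigma^2$ with this bound.
Leibniz's rule and \eqref{eq:GN} give
\[
\norm{gh}_Y\lesssim\norm g_\infty\norm h_Y+\norm g_Y\norm h_\infty
\lesssim\norm g_Y\norm h_Y,\qquad Y\in\{H^2,\Sigma^2\}.
\]
Thus \eqref{eq:profile} is an ordinary differential equation in $\Sigma^2$ whose
right-hand side is continuous, and Lipschitz in $f$ on bounded sets of $(t,f)$.
In the stated class it is equivalent to \eqref{eq:pde}. Picard's theorem gives a
unique maximal solution, and $\norm{f(t)}_{\Sigma^2}$ is unbounded if
$T_{\max}<\infty$. The same estimates give
\begin{equation}\label{eq:tame}
\norm{\partial_tf}_{H^2}\lesssim\norm u_\infty\norm f_{H^2},
\qquad
\norm{\partial_tf}_{\Sigma^2}\lesssim t^4\norm u_\infty\norm f_{\Sigma^2},
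\end{equation}
and the last two assertions follow from Gronwall's inequality.
\end{proof}

\subsection{The a priori inequality}

Put $A(t)=\norm{f(t)}_{\Z}=\norm{f_\alpha(t)}_{\Z}$ and
$X_T=\sup_{1\le t\le T}A(t)$. Both are continuous on $[1,T_{\max})$, by
Lemmas~\ref{lem:Z} and~\ref{lem:local}.

\begin{proposition}\label{prop:apriori}
There is a constant $C_1=C_1(\lambda_1,\lambda_2)$ such that, for
$1\le T<T_{\max}$,
\begin{equation}\label{eq:apriori}
X_T\le A(1)+C_1(1+\log T)X_T^2+C_1(1+\log T)^2X_T^3 .
\end{equation}
\end{proposition}

\begin{proof}
We estimate the three nonlinear terms of \eqref{eq:NF} at a fixed time $t$. By
\eqref{eq:R}, the first bound in \eqref{eq:Q}, and Lemma~\ref{lem:Z},
\begin{equation}\label{eq:est1}
\sum_j2^j\norm{\rho_jR_j^\alpha}_2
\lesssim t^{-1}\norm f_1\sum_j2^j\norm f_{L^2(D_j^c)}\lesssim t^{-1}A(t)^2 .
\end{equation}
Since $\norm f_1+\norm f_2\lesssim A(t)$, Lemma~\ref{lem:normal} gives
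\begin{equation}\label{eq:est2}
\sum_j2^j\norm{B_{j,t}^\alpha(f_\alpha,f_\alpha)}_2\lesssim(1+\log t)A(t)^2 .
\end{equation}
By \eqref{eq:profile} and \eqref{eq:Q}, we have
$\norm{\partial_tf}_2+t\norm{\partial_tf}_\infty\lesssim t^{-1}A(t)^2$. Hence
Lemma~\ref{lem:normal} also gives
\begin{equation}\label{eq:est3}
\sum_j2^j\norm{B_{j,t}^\alpha(f_\alpha,\partial_tf_\alpha)}_2
\lesssim t^{-1}(1+\log t)A(t)^3 .
\end{equation}
Now integrate \eqref{eq:NF} over $[1,t]$, take $L^2$ norms, multiply by $2^j$,
and sum in $j$. By \eqref{eq:est1}--\eqref{eq:est3},
\[
A(t)\le A(1)+CA(1)^2+C(1+\log t)A(t)^2
+C\int_1^t\big[A(s)^2+(1+\log s)A(s)^3\big]\frac{ds}s ,
\]
which implies \eqref{eq:apriori}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Lemmas~\ref{lem:Z} and~\ref{lem:local} give $A(1)\le C_0\varepsilon$ with an
absolute constant $C_0$. Choose $c>0$ so small that
$C_1\big(6C_0c+(6C_0c)^2\big)\le\frac12$, and let $\varepsilon_0=c$.

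Suppose that $T\le T_\varepsilon$ and $T<T_{\max}$, so that
$\varepsilon(1+\log T)\le2c$. If $X_T\le3C_0\varepsilon$, then
$(1+\log T)X_T\le6C_0c$, and \eqref{eq:apriori} yields
$X_T\le C_0\varepsilon+\frac12X_T$, that is, $X_T\le2C_0\varepsilon$. By
continuity, $X_T\le2C_0\varepsilon$ for all such $T$. It follows from
\eqref{eq:disp} and Lemma~\ref{lem:Z} that
\[
t\norm{u(t)}_\infty+\norm{\widehat f(t)}_\infty\lesssim\varepsilon
\quad(1\le t\le T),
\qquad
\int_1^T\norm{u(t)}_\infty\,dt\lesssim\varepsilon\log T_\varepsilon=c .
\]
Lemma~\ref{lem:local} now shows that $T_{\max}>T_\varepsilon$ and that
$\norm{u(t)}_{H^2}\lesssim\varepsilon$ on $[1,T_\varepsilon]$. This proves
\eqref{eq:main}. \qed

\section{Bounds for the normal form}\label{sec:bound}

\begin{proof}[Proof of Lemma~\ref{lem:normal}]
Fix $j\ge1$. We first separate the variables in $1/\Psi_\alpha$ on the product
set $E=\supp\rho_j\times D_j\times D_j$. By \eqref{eq:Psi},
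$\Psi_\alpha=|x|^2(1-q)$, where $q$ is a sum, with coefficients in
$\{0,\pm1\}$, of the eight functions
\[
\frac{x_\nu y_\nu}{|x|^2},\qquad\frac{x_\nu z_\nu}{|x|^2},\qquad
\frac{y_\nu z_\nu}{|x|^2}\qquad(\nu=1,2),\qquad
\frac{|y|^2}{|x|^2},\qquad\frac{|z|^2}{|x|^2}.
\]
Each of them has the form $a(x)b(y)c(z)$ and is at most $1/16$ in absolute value
on $E$. Therefore $q^n$ is a sum of at most $8^n$ functions of this form, each
bounded by $16^{-n}$. On a product set, the supremum of $|a(x)b(y)c(z)|$ is the
product of the three suprema. The geometric series
$1/\Psi_\alpha=|x|^{-2}\sum_{n\ge0}q^n$ thus gives
\begin{equation}\label{eq:series}
\frac{\one_E}{\Psi_\alpha}=\sum_\ell a_\ell(x)b_\ell(y)c_\ell(z),
\qquad
\sum_\ell\norm{a_\ell}_\infty\norm{b_\ell}_\infty\norm{c_\ell}_\infty
\le4^{1-j}\sum_{n\ge0}2^{-n}=8\cdot4^{-j},
\end{equation}
where $a_\ell$ is extended by zero outside $\supp\rho_j$, and $b_\ell,c_\ell$ by
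zero outside $D_j$.

The series converges uniformly. Inserting it in \eqref{eq:B} and using
\eqref{eq:kernel}, we find
\[
B_{j,t}^\alpha(g,h)=\frac{t^2}{i\kappa_\alpha}\,\rho_j
\sum_\ell a_\ell\,Q_t^\alpha(b_\ell g,c_\ell h).
\]
By \eqref{eq:series}, the first bound in \eqref{eq:Q}, and
$|D_j|^{1/2}\lesssim2^j$,
\begin{equation}\label{eq:B1}
2^j\norm{B_{j,t}^\alpha(g,h)}_2
\lesssim2^{-j}t\,\norm g_1\norm h_{L^2(D_j)}
\lesssim\norm g_1\min\big\{2^{-j}t\norm h_2,\ t\norm h_\infty\big\}.
\end{equation}
On the other hand, \eqref{eq:gap} and \eqref{eq:B} give
$|B_{j,t}^\alpha(g,h)|\lesssim4^{-j}\rho_j\norm g_1\norm h_1$. Since
$\norm{\rho_j}_2\lesssim2^j$,
\begin{equation}\label{eq:B2}
2^j\norm{B_{j,t}^\alpha(g,h)}_2\lesssim\norm g_1\norm h_1 .
\end{equation}
By \eqref{eq:B1}, the indices with $2^j>t$ contribute
$O(\norm g_1\norm h_2)$ in total. There are $O(1+\log t)$ other indices, and by
\eqref{eq:B1} and \eqref{eq:B2} each contributes
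$O(\norm g_1\min\{\norm h_1,t\norm h_\infty\})$.
\end{proof}

The proof of Theorem~\ref{thm:main} is now complete.

\appendix

\section{Adding a gauge-invariant term}\label{app:gauge}

Let $F(w)=|w|w$ and $P_t(g)=e^{-it\Delta}F(e^{it\Delta}g)$. Adding
$\lambda_3F(u)$ to the nonlinearity adds $-i\lambda_3P_t(f)$ to the right-hand
side of \eqref{eq:profile}. The real differential of $F$ is Lipschitz and
vanishes at $0$, so $|\nabla^2F(w)|\lesssim|w||\nabla^2w|+|\nabla w|^2$ for
$w\in H^2$. By \eqref{eq:GN},
\begin{equation}\label{eq:F}
\norm{\nabla^2F(w)}_2\lesssim\norm w_\infty\norm{\Delta w}_2 .
\end{equation}
The next bound appears in \cite[Appendix A]{Liu}. We prove it with the splitting
used above.

\begin{lemma}\label{lem:gauge}
For $t\ge1$ and $g\in\Z$, we have
$\norm{P_t(g)}_{\Z}\lesssim t^{-1}\norm g_{\Z}^2$.
\end{lemma}

\begin{proof}
To $h\in L^2$ associate $w=e^{-i|x|^2/(4t)}e^{it\Delta}h$. By \eqref{eq:free} and
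Plancherel's theorem, $\norm{|x|^2h}_2=4t^2\norm{\Delta w}_2$. By gauge
invariance, the function associated to $P_t(h)$ is $F(w)$. Taking
$h=\one_{D_j}g$ and using \eqref{eq:F} and \eqref{eq:disp}, we get
\[
\norm{|x|^2P_t(\one_{D_j}g)}_2
\lesssim t^{-1}\norm g_1\norm{|x|^2g}_{L^2(D_j)}
\lesssim t^{-1}\norm g_1\sum_{k\le j}4^k\norm{\rho_kg}_2 .
\]
Moreover, $|F(v)-F(w)|\le(|v|+|w|)|v-w|$ implies
\[
\norm{P_t(g)-P_t(\one_{D_j}g)}_2\lesssim t^{-1}\norm g_1\norm g_{L^2(D_j^c)} .
\]
Recall that $\one_{D_0}g=0$, and that $|x|\ge2^{j-1}$ on $\supp\rho_j$ for
$j\ge1$. For every $j\ge0$ it follows that
\[
2^j\norm{\rho_jP_t(g)}_2\lesssim t^{-1}\norm g_1
\Big(2^j\norm g_{L^2(D_j^c)}+\sum_{k\le j}2^{k-j}\,2^k\norm{\rho_kg}_2\Big).
\]
Sum in $j$ and apply Lemma~\ref{lem:Z}.
\end{proof}

\begin{proof}[Proof of Remark~\ref{rem:gauge}]
By \eqref{eq:F}, the new right-hand side of the profile equation still obeys the
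bounds \eqref{eq:tame}. On bounded subsets of $\Sigma^2$ it is Lipschitz for the
$L^2$ norm. Following Kato \cite{Kato}, we run the Picard iteration on a short
interval $I$ in the set
$\{f\in C(I;L^2):\sup_I\norm f_{\Sigma^2}\le M\}$, which is complete for the
metric of $C(I;L^2)$. The fixed point lies in $C^1(I;L^2)$, and by
\eqref{eq:tame} it is Lipschitz in time with values in $\Sigma^2$. Thus
Lemma~\ref{lem:local} remains true.

The right-hand side of \eqref{eq:NF} acquires the term
$-i\lambda_3\rho_jP_t(f)$, which obeys the bound \eqref{eq:est1} by
Lemma~\ref{lem:gauge}. Also, $\partial_tf_\alpha$ acquires a summand $h$ with
$\norm h_1+\norm h_2\lesssim t^{-1}A(t)^2$, so \eqref{eq:est3} still holds by
Lemma~\ref{lem:normal}. Hence \eqref{eq:apriori} holds with $C_1$ depending also
on $\lambda_3$, and the proof of Theorem~\ref{thm:main} applies unchanged.
\end{proof}

\begin{thebibliography}{99}

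\bibitem{Bae} H.~Bae,
\emph{Large time solution for quadratic Schr\"odinger equations in 2D and 3D},
CSCAMM preprint 12-13, University of Maryland.

\bibitem{Barab} J.~E.~Barab,
\emph{Nonexistence of asymptotically free solutions for a nonlinear
Schr\"odinger equation}, J. Math. Phys. \textbf{25} (1984), 3270--3273.

\bibitem{Bony} J.-M.~Bony,
\emph{Calcul symbolique et propagation des singularit\'es pour les \'equations
aux d\'eriv\'ees partielles non lin\'eaires},
Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{14} (1981), 209--246.

\bibitem{CM} R.~R.~Coifman and Y.~Meyer,
\emph{Au del\`a des op\'erateurs pseudo-diff\'erentiels},
Ast\'erisque \textbf{57}, Soc. Math. France, 1978.

\bibitem{GMS3D} P.~Germain, N.~Masmoudi, and J.~Shatah,
\emph{Global solutions for 3D quadratic Schr\"odinger equations},
Int. Math. Res. Not. IMRN (2009), no.~3, 414--432.

\bibitem{GMS2D} P.~Germain, N.~Masmoudi, and J.~Shatah,
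\emph{Global solutions for 2D quadratic Schr\"odinger equations},
J. Math. Pures Appl. (9) \textbf{97} (2012), 505--543.

\bibitem{HN} N.~Hayashi and P.~I.~Naumkin,
\emph{Asymptotics for large time of solutions to the nonlinear Schr\"odinger and
Hartree equations}, Amer. J. Math. \textbf{120} (1998), 369--389.

\bibitem{Kato} T.~Kato,
\emph{On nonlinear Schr\"odinger equations},
Ann. Inst. H. Poincar\'e Phys. Th\'eor. \textbf{46} (1987), 113--129.

\bibitem{Liu} X.~Liu,
\emph{Almost global existence for quadratic Schr\"odinger equations in two
dimensions}, arXiv:2610.34237 (2026).

\bibitem{MTT} K.~Moriyama, S.~Tonegawa, and Y.~Tsutsumi,
\emph{Wave operators for the nonlinear Schr\"odinger equation with a
nonlinearity of low degree in one or two space dimensions},
Commun. Contemp. Math. \textbf{5} (2003), 983--996.

\bibitem{MP} J.~Murphy and F.~Pusateri,
\emph{Almost global existence for cubic nonlinear Schr\"odinger equations in one
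space dimension}, Discrete Contin. Dyn. Syst. \textbf{37} (2017), 2077--2102.

\bibitem{Shatah} J.~Shatah,
\emph{Normal forms and quadratic nonlinear Klein--Gordon equations},
Comm. Pure Appl. Math. \textbf{38} (1985), 685--696.

\bibitem{ST} A.~Shimomura and S.~Tonegawa,
\emph{Long-range scattering for nonlinear Schr\"odinger equations in one and two
space dimensions}, Differential Integral Equations \textbf{17} (2004), 127--150.

\bibitem{Strauss} W.~A.~Strauss,
\emph{Nonlinear scattering theory at low energy},
J. Funct. Anal. \textbf{41} (1981), 110--133.

\end{thebibliography}

\end{document}
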